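\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[myheadings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\RR}{R(I)_{a,b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\type}{type}

\title[Quadratic quotients of the Rees algebra]{Gorenstein and almost Gorenstein quadratic quotients of the Rees algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13H10; 13A30}
\keywords{Almost Gorenstein ring; canonical module; Rees algebra; idealization; amalgamated duplication.}

\begin{document}

\begin{abstract}
An ideal $I$ of a local ring $R$ and a polynomial $t^2+at+b$ determine a ring $\RR=R\oplus It$. Barucci, D'Anna and Strazzanti proved that whether this ring is Gorenstein, or almost Gorenstein, is decided by $R$ and $I$ alone. We give a short proof that treats all positive dimensions at once. The main point is that the element which embeds an almost Gorenstein $\RR$ in its canonical module can be chosen with no term in $t$.
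\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$, let $I$ be a nonzero proper ideal and let $a,b\in R$. The image of the Rees algebra of $I$ in $R[t]/(t^2+at+b)$ is the ring
$$\RR=R\oplus It$$
introduced in \cite{BDS1}. The polynomial $t^2$ gives Nagata's idealization and $t^2-t$ gives the amalgamated duplication. Further properties of the family can be found in \cite{DS}.

The main result of Barucci, D'Anna and Strazzanti \cite{BDS2} is that, for an ideal $I$ containing a regular element, the Gorenstein and almost Gorenstein properties are shared by all the members of the family or by none. For the second property they assume that $R$ has a canonical module and an infinite residue field. Almost Gorenstein rings go back to \cite{BF} and \cite{GMP} in dimension one, and to \cite{GTT} in general. The earlier criteria for idealizations are \cite[Proposition 6.1]{GMP} and \cite[Theorem 6.1]{GTT}.

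The almost Gorenstein case is the harder one, and in \cite{BDS2} it takes two stages. For $d=1$, a canonical ideal is placed between $\RR$ and its integral closure, so that \cite[Theorem 3.11]{GMP} applies. For $d>1$, one chooses a superficial sequence, shows that the quotient by it is a ring of the same kind, and moves the property down and up again by \cite[Theorem 3.7]{GTT}.

We prove the theorem under the same hypotheses, replacing both stages by one elementary lemma. The canonical module of $\RR$ is $I^\vee\oplus\omega t$, and the ring is almost Gorenstein when the quotient of this module by some element $x+yt$ is small enough. If $y=0$, then $a$ and $b$ do not occur in the condition. The lemma shows that $x+yt$ can be replaced by $x+sy$ for a general $s\in R$. Its proof is a computation modulo $d-1$ parameters, based on the equation $t^2+at+b=0$ itself. We need no integral closures or superficial elements, and no theorem on almost Gorenstein rings; only standard facts on canonical modules and multiplicities are quoted.

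Several ingredients are borrowed. The model of the canonical module is, up to a scalar, that of \cite[Proposition 2.1]{BDS2}. For idealizations, its product with the maximal ideal is computed in \cite[Section 3]{GKL}. We choose parameters as in \cite[Proposition 3.6]{GTT}, and we rule out an invertible maximal ideal in the spirit of \cite[Proposition 3.4]{GTT}. Finding a unit of a semilocal ring by varying a residue class is a standard device; see, e.g., \cite[Remark 3.2]{AKS}. The endomorphism ring of the maximal ideal is also used in \cite{IK}, for certain one-dimensional $\mathbb Z_2$-graded rings.

The paper has two sections. The first gives the type of $\RR$ (Theorem \ref{type}) and the Gorenstein criterion (Corollary \ref{gor}). Here we only shorten the socle computation of \cite{BDS2} and avoid quoting the case of idealization. The second contains the lemma (Lemma \ref{key}), a criterion for the almost Gorenstein property in every positive dimension (Theorem \ref{main}) and, as a special case, the one-dimensional criterion of \cite{BDS2} (Corollary \ref{one}). We do not revisit the separate result of \cite{BDS2} on complete intersections.

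\section{The Gorenstein property}

We write $A=\RR$ and $M=\m\oplus It$. We abbreviate Cohen--Macaulay to CM, denote length by $\lambda$, and call an ideal regular if it contains a regular element. Products are given by
\begin{equation}\label{mult}
(r+it)(x+yt)=(rx-biy)+\big(ry+i(x-ay)\big)t.
\end{equation}
Thus $M$ is an ideal, $A/M=R/\m$, and
\begin{equation}\label{square}
M^2=\m M.
\end{equation}
Since $A$ is a finite extension of $R$, it has dimension $d$ and its maximal ideals contain $\m$. By \eqref{square}, $A$ is local with maximal ideal $M$. Its depth can be computed over $R$ \cite[Exercise 1.2.26]{BH}, so it equals $\min\{\depth R,\depth I\}$. Hence $A$ is CM exactly when $R$ is CM and $I$ is a maximal CM module.

\begin{thm}[{\cite[Theorem 1.3]{BDS2}}]\label{type}
Suppose that $A$ is CM and let $J$ be a parameter ideal of $R$. Then
$$
\type A=\lambda\left(\frac{(J:_R\m)\cap(JI:_RI)}{J}\right)+\lambda\left(\frac{JI:_I\m}{JI}\right).
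$$
\end{thm}

\begin{proof}
The type is the length of the socle of $A/JA=R/J\oplus(I/JI)t$. The class of $x+yt$ is killed by $\m$ if and only if $\m x\subseteq J$ and $\m y\subseteq JI$. In that case $Iy\subseteq JI$, so \eqref{mult} gives $it(x+yt)\equiv ixt$ modulo $JA$ for all $i\in I$. Such a class is therefore killed by $It$ if and only if $Ix\subseteq JI$.
\end{proof}

In \cite{BDS2}, where $d\ge1$, the colons are taken in the total ring of fractions $Q(R)$. This gives the same formula, because for $N=R$ or $N=I$ the inclusion $\m u\subseteq JN$ forces $u\in N$: cancel the generator of $J$ if $d=1$, and use $\depth N\geq2$ otherwise.

\begin{cor}[{\cite[Corollary 1.4]{BDS2}}]\label{gor}
Let $I$ be regular. Then $A$ is Gorenstein if and only if $R$ is CM and $I$ is a canonical module of $R$.
\end{cor}

\begin{proof}
Both conditions imply that $A$ is CM. The second summand in Theorem \ref{type} is the type of $I$, which is positive. So if $A$ is Gorenstein, $I$ is a faithful maximal CM module of type one, that is, a canonical module \cite[Proposition 3.3.13]{BH}. Conversely, if $I$ is canonical, the second summand is $1$. The first is $0$, since $I/JI$ is the canonical module of $R/J$ and hence is faithful over $R/J$.
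\end{proof}

\section{The almost Gorenstein property}

From now on, as in \cite[Section 2]{BDS2}, $R$ is CM of dimension $d\geq1$, with canonical module $\omega$ and infinite residue field, and $I$ is a regular ideal and a maximal CM module. Then $A$ is CM, with canonical module $K\cong\Hom_R(A,\omega)$ \cite[Theorem 3.3.7]{BH}.

By definition \cite[Definition 3.3]{GTT}, $A$ is \emph{almost Gorenstein} if there is $\xi\in K$ such that the map $A\to K$, $1\mapsto\xi$, is injective and its cokernel $C=K/A\xi$ has multiplicity $e_M(C)=\lambda(C/MC)$. We use two standard facts, valid for any $\xi\in K$.

\begin{enumerate}
\item[(F1)] The map $A\to K$ is injective if and only if $\dim C<d$, and then $C$ is zero or CM of dimension $d-1$. (Compare lengths at the minimal primes and apply the depth lemma; see \cite[Lemma 3.1]{GTT}.)
\item[(F2)] Suppose the map is injective, and let $\q\subseteq\m$ be an ideal generated by $d-1$ elements such that $M^{n+1}C=\q M^nC$ for some $n\geq 0$. Then $e_M(C)=\lambda(C/\q C)$, as for any CM module and any reduction generated by parameters \cite[Sections 4.6, 4.7]{BH}. So $e_M(C)=\lambda(C/MC)$ if and only if $MC=\q C$.
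\end{enumerate}
For $d=1$, an ideal generated by $d-1$ elements is the zero ideal.

\subsection{Arbitrary dimension}

Put $V=Q(R)\otimes_R\omega$ and
$$I^\vee=\{x\in V\mid Ix\subseteq\omega\}.$$
Then $\omega\subseteq I^\vee$, and $I^\vee=\Hom_R(I,\omega)$ because $I$ is regular. The ring $A$ acts on $V\oplus Vt=V\otimes_RR[t]/(t^2+at+b)$ by formula \eqref{mult}.

\begin{prop}\label{K}
We may take $K=I^\vee\oplus\omega t$, and then
$$MK=\m I^\vee\oplus(\m\omega+II^\vee)t.$$
\end{prop}

\begin{proof}
By \eqref{mult}, $K=I^\vee\oplus\omega t$ is an $A$-submodule of $V\oplus Vt$. Send $\eta\in K$ to the map $A\to\omega$ that takes $\alpha$ to the coefficient of $t$ in $\alpha\eta$. This defines an $A$-linear map $K\to\Hom_R(A,\omega)=\omega\oplus I^\vee$. By \eqref{mult} it is $x+yt\mapsto(y,x-ay)$, so it is bijective. Finally, $(It)(\omega t)=(b+at)I\omega\subseteq\m K$, whence $MK=\m K+II^\vee t$.
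\end{proof}

The next lemma removes the term in $t$ from $\xi$.

\begin{lem}\label{key}
Let $c,f_2,\dots,f_d$ be a system of parameters of $R$ with $c\in I$, and put $\q=(f_2,\dots,f_d)$. If $MK\subseteq A\xi+\q K$ for some $\xi=x+yt\in K$, then $MK=Mz+\q K$ for some $z\in I^\vee$.
\end{lem}

\begin{proof}
Put $A'=A/\q A$, $M'=M/\q A$ and $K'=K/\q K$. The parameters form a regular sequence on $A$ and on $K$, in any order. So $c$ is regular on $A'$ and $K'$, and $K'$ is the canonical module of $A'$ \cite[Theorem 3.3.5]{BH}, hence is faithful. The ring $T=A'[1/c]$ contains $t=(ct)/c$. The $T$-module $K'[1/c]$ is faithful, and it is generated by $\xi$ because $c\in M$. We may thus identify it with $T$ so that $\xi$ becomes $1$. If $X,Y\in K'$ are the images of $x,y\in I^\vee\subseteq K$, we now have
$$A'\subseteq K'\subseteq T,\qquad M'\subseteq M'K'\subseteq A',\qquad X+Yt=1.$$

If $M'K'=A'$, then \eqref{square} gives $M'=(M')^2K'=\m M'K'=\m A'$. This is false, as $M'/\m A'\cong I/\m I\neq0$. So $M'K'=M'$, and $X,Y$ belong to the ring $B=(M':_TM')$. Since $cB\subseteq A'$, this ring is finite over $R$ and has finitely many maximal ideals.

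Multiplying $t^2+at+b=0$ by $Y^2$, we obtain the relation
$$(1-X)^2+a(1-X)Y+bY^2=0$$
in $B$. It shows that no maximal ideal of $B$ contains both $X$ and $Y$. Hence, for each maximal ideal, the elements $s\in R$ for which it contains $X+sY$ lie in at most one class modulo $\m$. As $R/\m$ is infinite, some $X+sY$ is a unit of $B$. Then $M'(X+sY)=M'=M'K'$, and we take $z=x+sy$.
\end{proof}

We can now prove the main result, which contains \cite[Proposition 2.12]{BDS2}.

\begin{thm}\label{main}
The ring $\RR$ is almost Gorenstein if and only if there are $z\in I^\vee$ and an ideal $\q\subseteq\m$ generated by $d-1$ elements such that
\begin{equation}\label{crit}
\m I^\vee=\m z+\q I^\vee\qquad\text{and}\qquad \m\omega+II^\vee=Iz+\q\omega.
\end{equation}
Consequently, if $\RR$ is almost Gorenstein for one pair $(a,b)$, it is so for all pairs.
\end{thm}

\begin{proof}
For $z\in I^\vee$ we have $Mz=\m z\oplus Izt$. By Proposition \ref{K}, the equalities \eqref{crit} are therefore the two components of the equality $MK=Mz+\q K$.

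Suppose they hold and put $C=K/Az$. Then $MC=\q C$, so $C/\q C$ has finite length and $\dim C<d$. By (F1) and (F2), $A$ is almost Gorenstein.

Conversely, let $\xi$ and $C$ be as in the definition. Since $\dim C<d$, the ideal $I\cdot\Ann_RC$ lies in no associated prime of $R$, so some regular element $c\in I$ kills $C$. As $R/\m$ is infinite, the maximal ideal of $R/cR$ has a reduction generated by $d-1$ elements. That is, there is $\q=(f_2,\dots,f_d)\subseteq\m$ with $\m^{n+1}\subseteq\q\m^n+cR$ for some $n$. By \eqref{square},
$$M^{n+2}C=\m^{n+1}MC=\q\m^nMC=\q M^{n+1}C.$$
Now (F2) gives $MC=\q C$, so $MK\subseteq A\xi+\q K$, and Lemma \ref{key} provides $z$.
\end{proof}

\subsection{Dimension one}

For $d=1$ we have $\q=0$, and it only remains to see that any principal reduction of $I^\vee$ can serve as $z$.

\begin{cor}[{\cite[Theorem 2.3]{BDS2}}]\label{one}
Let $d=1$, let $\omega$ be a fractional ideal of $R$, and let $z\in I^\vee$ satisfy $(I^\vee)^{n+1}=z(I^\vee)^n$ for some $n$. Then $\RR$ is almost Gorenstein if and only if $\m I^\vee=z\m$ and $II^\vee=zI$.
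\end{cor}

\begin{proof}
If the two equalities hold, then $z$ is invertible in $Q(R)$ and $(\m\omega)I^\vee=z\m\omega\subseteq z\omega$. Thus $\m\omega\subseteq z(\omega:I^\vee)=zI$ by canonical duality, and \eqref{crit} holds.

Conversely, let $A$ be almost Gorenstein. Theorem \ref{main} gives $w\in I^\vee$ with $\m I^\vee=w\m$ and $II^\vee=wI$. So $w$ is invertible in $Q(R)$, and $L=w^{-1}I^\vee$ is contained in the ring $D=(\m:\m)\cap(I:I)$. Since $z/w\in L$ and $1\in L^{n+1}=(z/w)L^n$, the element $z/w$ is a unit of $D$. Hence $z\m=w\m$ and $zI=wI$.
\end{proof}

When these conditions hold, $MK=Mz$, so $A\subseteq z^{-1}K\subseteq(M:M)$. Conversely, a canonical ideal between $A$ and $(M:M)$ gives a cokernel killed by $M$. The corollary is thus also valid with the one-dimensional definition adopted in \cite{BDS2}, which asks for such a canonical ideal.

\end{document}
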